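# Optimal estimation of mixed fractional stable processes beyond the identifiability barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-frequency observations of a Lévy process, or of a mixed fractional Brownian motion, on a bounded interval identify only those components that are active enough on small scales. We show that this barrier disappears for non-Gaussian fractional processes. Consider a sum of independent linear fractional stable motions, none of which is Gaussian or a Lévy process. From $n$ observations on $[0,1]$ we estimate the number of components and all their parameters at the rate $(\log n)^{-1/3}$, with no identifiability condition. A matching lower bound shows that this is the minimax rate when weakly active components are present. For a broad nonparametric class of fractional Lévy processes, the entire Lévy measure can be estimated consistently, large jumps included. The reason is that the sample encodes the driving noise over a stretch of the past of length $(\log n)^{2/3}$.

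## 1 Introduction

### 1.1 Overview

Let $Z^\beta$ be a two-sided symmetric stable Lévy motion with $\mathbb E e^{i\lambda Z_1^\beta}=e^{-|\lambda|^\beta}$, and put $k_\alpha(y)=y^\alpha\mathbb 1_{y>0}$. The linear fractional stable motion (lfsm) with Hurst parameter $H\in(0,1)$ is
$$Y_t^{H,\beta}=\int_{\mathbb R}[k_\alpha(t-s)-k_\alpha(-s)]\,dZ_s^\beta,\qquad \alpha=H-1/\beta .$$
We call $\alpha$ the *memory exponent*. Mies and Podolskij (2023) introduced the mixed model
$$X_t=\sum_{j=1}^q b_jY_t^{H_j,\beta_j},\qquad b_j>0,\quad H_1<\dots<H_q, \tag{1}$$
with independent summands. They asked which parameters can be recovered from $X_{1/n},X_{2/n},\dots,X_1$, and how fast.

In the two classical special cases there is a barrier. A Gaussian component cannot be identified behind a rougher one if $H_j>H_1+1/4$. A stable Lévy component cannot be identified if $\beta_j<\beta_1/2$. The moment estimator of Mies and Podolskij requires $H_j<H_1+1/(2\beta_j)$, which reproduces both barriers. It is therefore natural to expect that a bounded interval only ever reveals small-scale features of the process.

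We prove that this is false in the rest of the non-Gaussian model. If $\beta_j<2$ and $\alpha_j\neq0$ for all $j$, then *every* parameter, including $q$, can be estimated at the rate $(\log n)^{-1/3}$. If two components have the same memory exponent and $\beta_j<\beta_i/2$, no estimator is faster. The same optimal rate appears for parameters of the large jumps of a fractional Lévy process.

The information comes from the time before the observations begin. We first locate the jumps of the driving noise inside the window and subtract their effect. What remains is an analytic function generated by earlier jumps, and we know it up to an error $n^{-c}$. Analytic continuation then recovers the noise at unit resolution back to time $-c(\log n)^{2/3}$. For the parameters in question, the sample thus acts like a long-span sample of that length.

### 1.2 Related work

Three lines of research are close to ours.

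(i) **Identifiability in mixed models.** The Gaussian barrier is due to Cheridito (2001) and van Zanten (2007), and the Lévy barrier to Aït-Sahalia and Jacod (2012). Chong, Delerue and Mies (2025) show that correlation between Gaussian components moves the barrier.

The closest work is Mies and Podolskij (2023, Section 3.3). For $\beta_j\in(1,2)$ and $\alpha_j>0$, they prove that different parameters give singular laws. Their proof reads the jumps off the continuous path, following Takashima (1989), and subtracts them. They leave open whether consistent estimators exist in that regime, and how to determine $q$. We answer both questions. Our first step is a quantitative, discrete version of their jump removal, which also covers unbounded paths. We also borrow their idea of separating components by varying amplitude and time scale.

(ii) **Lévy-driven moving averages.** A single lfsm is estimated by Mazur, Otryakhin and Podolskij (2020). For general moving averages, Belomestny, Panov and Woerner (2019) estimate the Lévy measure over a growing time span. Here the span is fixed.

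(iii) **Unique continuation.** Fractional operators are known to determine a function from data on a small open set, with logarithmic stability; see Ghosh, Salo and Uhlmann (2020), Rüland and Salo (2020), and García-Ferrero and Rüland (2020). Extrapolating noisy analytic data by polynomials of logarithmic degree is also an established technique (Demanet and Townsend, 2019; Trefethen, 2020). Our lower bound counts degrees of freedom in the spirit of Landau and Pollak (1962). To our knowledge, the statistical consequences below and the exponent $1/3$ are new.

### 1.3 Outline of the paper

Section 2 states the reconstruction theorem for a general class of processes. Section 3 contains the estimators, the lower bound and a discussion. Appendix A provides deterministic results on extrapolation, and Appendix B proves the main theorems.

### 1.4 Notation

Positive constants $c,C$ may vary between occurrences. They depend on the fixed classes under consideration, but not on $n$ or on the unknown parameter. Throughout, $n$ is sufficiently large. A *statistic* is a measurable function of $(X_{l/n})_{l\le n}$, and $P^n$ is the law of this vector. The Hellinger distance is given by $d_{\rm H}^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$.

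## 2 Reconstructing the past of a fractional Lévy process

We allow each jump to carry its own memory exponent. Let $N$ be a Poisson random measure with intensity $ds\,\Lambda(d\alpha,dx)$, and set
$$X_t=\int x\,[k_\alpha(t-s)-k_\alpha(-s)]\,N(ds,d\alpha,dx). \tag{2}$$
Such integrals are limits in probability of the sums over $\epsilon<|x|<1/\epsilon$, $|s|<1/\epsilon$.

**Definition 2.1.** Let $M>0$, and let $K$ be a compact subset of $\{(\alpha,\beta):0<\beta<2,\ 0<\alpha+1/\beta<1\}$. The class $\mathfrak L=\mathfrak L(K,M)$ consists of the measures $\Lambda$ on $\mathbb R\times(\mathbb R\setminus\{0\})$ that are symmetric in $x$ and satisfy
$$\Lambda(d\alpha,dx)\le\int_\beta\mu(d\alpha,d\beta)\,|x|^{-1-\beta}\,dx$$
for some measure $\mu$ on $K$ of mass at most $M$.

Model (1) with all $\beta_j<2$ belongs to such a class. So do superpositions of a continuum of lfsms. For $|\alpha|<1/2$, so do fractional Lévy processes driven by symmetric tempered or truncated stable noise.

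A *test function* is a complex-valued $\varphi\in C_c^\infty(0,\infty)$. With it we associate the Schwartz function
$$g_\varphi(\alpha,y)=\operatorname{Re}\Big\{\frac{e^{i\pi\alpha/2}}{\Gamma(-\alpha)}\int_0^\infty e^{i\xi y}\xi^{-1-\alpha}\varphi(\xi)\,d\xi\Big\},\qquad y\in\mathbb R,$$
and the stationary sequence
$$W_l(\varphi)=\int x\,g_\varphi(\alpha,-s-l)\,N(ds,d\alpha,dx),\qquad l\in\mathbb Z .$$
Thus $W_l(\varphi)$ is a band-limited average of the noise around time $-l$. Note that $g_\varphi(0,\cdot)=0$, since a Lévy component retains no trace of its past. A family $\Phi$ of test functions is *bounded* if its members are supported in a common compact subset of $(0,\infty)$ and their derivatives of each order are uniformly bounded.

**Theorem 2.2 (Reconstruction of the past).** *Let $\Phi$ be bounded. There are $c>0$ and statistics $\widehat W_l(\varphi)$, for $L_n<l\le2L_n$ with $L_n=\lfloor c(\log n)^{2/3}\rfloor$, such that for every $p>0$*
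$$\sup_{\Lambda\in\mathfrak L}\ \sup_{\varphi\in\Phi}\ \mathbb P_\Lambda\Big(\max_{L_n<l\le 2L_n}|\widehat W_l(\varphi)-W_l(\varphi)|>L_n^{-p}\Big)\le C_pL_n^{-p}.$$

The statistics use no knowledge of the memory exponents beyond the set $K$.

**Remark 1.** The exponent $2/3$ has a geometric origin. The function to be continued is analytic off a negative half-line. Seen from the point $-u+i$, the observation window has harmonic measure of order $u^{-3/2}$. An error $n^{-c}$ in the window therefore becomes $\exp(-c\,u^{-3/2}\log n)$ at that point.

Write $\Psi_\Lambda(\varphi)=-\log\mathbb E_\Lambda\cos W_0(\varphi)$, that is,
$$\Psi_\Lambda(\varphi)=\iint\big[1-\cos(x\,g_\varphi(\alpha,y))\big]\,dy\,\Lambda(d\alpha,dx).$$
This is bounded on $\mathfrak L\times\Phi$ by some constant $\overline\Psi$. We estimate it by
$$\widehat\Psi_n(\varphi)=-\log\max\Big\{e^{-\overline\Psi},\ \frac1{L_n}\sum_{l=L_n+1}^{2L_n}\cos\widehat W_l(\varphi)\Big\}.$$

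**Corollary 2.3.** *Uniformly in $\Lambda\in\mathfrak L$ and $\varphi\in\Phi$, we have $\mathbb E_\Lambda|\widehat\Psi_n(\varphi)-\Psi_\Lambda(\varphi)|^2\le C(\log n)^{-2/3}$.*

## 3 Estimation of the mixed fractional stable motion

Let $\Theta_q$ be the set of all $\theta=(b_j,H_j,\beta_j)_{j\le q}$ with
$$b_j>0,\qquad 0<H_1<\dots<H_q<1,\qquad 0<\beta_j<2,\qquad \alpha_j:=H_j-1/\beta_j\ne0 .$$
On $\bigcup_q\Theta_q$, put $d(\theta,\theta')=1\wedge|\theta-\theta'|$ if the numbers of components agree, and $d(\theta,\theta')=1$ otherwise.

### 3.1 Estimation via the reconstructed past

Let $\Theta$ be a compact subset of $\Theta_1\cup\dots\cup\Theta_{\bar q}$. Fix a test function $\varphi\not\equiv0$. For $\tau\in[0,1]$ and integers $k,m\ge0$ with $k+m<2\bar q$, define
$$\varphi_{k,m,\tau}(\xi)=2^ke^{-i\pi\tau/2}(2^m\xi)^\tau\varphi(2^m\xi),\qquad \widehat{\mathfrak m}_{km}=\int_0^1\widehat\Psi_n(\varphi_{k,m,\tau})\,d\tau .$$
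Let $\mathfrak m_{km}(\theta)$ be the same integral with $\Psi_\theta$ in place of $\widehat\Psi_n$. We take $\widehat\theta_n$ to be a measurable minimiser of $|\widehat{\mathfrak m}-\mathfrak m(\theta)|$ over $\Theta$.

**Theorem 3.1.** *For every such $\Theta$,*
$$\sup_{\theta\in\Theta}\mathbb E_\theta\,d(\widehat\theta_n,\theta)^2\le C(\log n)^{-2/3}.$$
*In particular, $q$ is estimated consistently. Moreover, there is a single sequence of estimators that is consistent at every point of $\bigcup_{q\ge1}\Theta_q$.*

For consistency, no parametric form is needed.

**Theorem 3.2.** *Suppose that $\alpha\ne0$ on $K$, and let $d_{\rm v}$ metrise vague convergence on $\mathbb R\times(\mathbb R\setminus\{0\})$. There are estimators $\widehat\Lambda_n$ such that, for every $\epsilon>0$,*
$$\sup_{\Lambda\in\mathfrak L}\mathbb P_\Lambda\big(d_{\rm v}(\widehat\Lambda_n,\Lambda)>\epsilon\big)\to0 .$$

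For example, one learns the intensity of jumps with sizes in $[10,20]$, even if no such jump occurs during the observation period.

### 3.2 Lower bounds

We consider two families of laws, each indexed by a parameter $\vartheta$ in a sufficiently small ball.

**(a)** In model (1), two components satisfy $\alpha_i=\alpha_j\neq0$ and $\beta_j<\beta_i/2<1$. The parameter is $\vartheta=(b_j,\beta_j)$, while $\alpha_j$ and all other components are fixed. An example is $\beta_i=1.9$, $\beta_j=0.9$ and $\alpha_i=\alpha_j=-0.3$.

**(b)** The process is $X_t=\int[k_\alpha(t-s)-k_\alpha(-s)]\,d(Z_s^\beta+\vartheta J_s)$ with $\vartheta>0$. Here $J$ is an independent unit-rate compound Poisson process with jump density $e^{-|x|}/2$. The values $\beta<2$ and $\alpha\ne0$ are fixed, with $0<\alpha+1/\beta<1$.

Family (a) forces $\alpha_j<0$, whereas (b) includes continuous processes with long memory.

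**Theorem 3.3.** *In both families, uniformly in $\vartheta$ and $\vartheta'$,*
$$d_{\rm H}^2(P^n_\vartheta,P^n_{\vartheta'})\le C(\log n)^{2/3}|\vartheta-\vartheta'|^2+o(1).$$

Combining the two bounds gives the main statistical result.

**Corollary 3.4 (Minimax rate).** *If the interior of $\Theta$ contains a point as in (a), then*
$$c(\log n)^{-1/3}\le\inf_{\widetilde\theta_n}\sup_{\theta\in\Theta}\big(\mathbb E_\theta\,d(\widetilde\theta_n,\theta)^2\big)^{1/2}\le C(\log n)^{-1/3},$$
*where the infimum runs over all estimators. The lower bound holds for each of $b_j,H_j,\beta_j$ separately. The minimax rate for $\vartheta$ in family (b) is also $(\log n)^{-1/3}$.*

### 3.3 Discussion

Table 1 compares Theorem 3.1 with the known results.

| Components | Situation on $[0,1]$ | Reference |
|---|---|---|
| Gaussian | not identifiable if $H_j>H_1+1/4$ | van Zanten (2007) |
| Stable Lévy | not identifiable if $\beta_j<\beta_1/2$ | Aït-Sahalia and Jacod (2012) |
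| General, $q$ known | moment estimator if $H_j<H_1+1/(2\beta_j)$ | Mies and Podolskij (2023) |
| Non-Gaussian, $\alpha_j\ne0$ | all parameters and $q$ estimable | Theorem 3.1 |

*Table 1: Identifiability in the sampling regime $\Delta_n=1/n$.*

The first two rows show that neither $\beta_j<2$ nor $\alpha_j\ne0$ can be dropped from Theorem 3.1. The infinite past is essential as well. If the integrals in family (a) started at time $0$, the laws would be equivalent, by the second row.

The rate $(\log n)^{-1/3}$ is a worst-case rate. Components that are visible on small scales can be estimated much faster, for example by the methods of Mies and Podolskij, and we do not study those rates. Our constants are not optimised, and the proofs use both the symmetry of the noise and the exact form of the kernel. We do not treat mixtures containing a Gaussian component.

## Appendix A. Extrapolation by polynomials

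For $r\ge1/4$, let $f_{\alpha,r}(z)=(r+z)^\alpha-r^\alpha$. This function is analytic on $\Omega=\mathbb C\setminus(-\infty,-1/4]$. Below, $\alpha$ ranges over a compact set.

**Proposition A.1.** *Let $\Phi$ be bounded. There are $c_0,C_0>0$ with the following property. For each integer $D\ge1$ there are $z_0,\dots,z_{2D}\in[0,1/8]$, and for $\varphi\in\Phi$ and $1\le u\le c_0D^{2/3}$ there are real coefficients $\lambda_i(\varphi,u)$, such that $\sum_i|\lambda_i|\le Ce^{C_0D}$ and*
$$\Big|\sum_{i}\lambda_if_{\alpha,r}(z_i)-g_\varphi(\alpha,r-u)\Big|\le C_pD^{-p}r^{\alpha-1}$$
*for all $\alpha$, $r\ge1/4$ and $p>0$. The coefficients depend continuously on $\varphi$.*

*Proof.* <u>Expansion in the disc.</u> The Koebe function $z(w)=w/(1-w)^2$ maps the unit disc onto $\Omega$. We have $|z|\le(1-|w|)^{-2}$, and Koebe's one-quarter theorem gives $\operatorname{dist}(z,\partial\Omega)\ge c(1-|w|)^2$.

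If $r\ge2|z|$, then $|f_{\alpha,r}(z)|\le C|z|r^{\alpha-1}$. Otherwise, both $r$ and $|r+z|$ lie between $c(1-|w|)^2$ and $3(1-|w|)^{-2}$. In either case $|f_{\alpha,r}(z(w))|\le C(1-|w|)^{-C}r^{\alpha-1}$. Cauchy's estimate now yields
$$f_{\alpha,r}(z(w))=\sum_{k\ge1}a_kw^k,\qquad|a_k|\le Ck^Cr^{\alpha-1}. \tag{A.1}$$

The inverse map is $w=(\zeta-1)/(\zeta+1)$ with $\zeta=\sqrt{1+4z}$. Let $y=\operatorname{Im}z\ge1$. Then $\operatorname{Re}\zeta\ge2y/|\zeta|$ and $1-|w|^2=4\operatorname{Re}\zeta/|\zeta+1|^2$. Hence
$$|w(z)|\le\exp(-c_1y|z|^{-3/2}). \tag{A.2}$$

<u>The target functional.</u> Choose $\Xi\ge1$ such that all $\varphi\in\Phi$ are supported in $(0,\Xi]$, and put $\check\varphi(z)=\frac1{2\pi}\int e^{-i\xi z}\varphi(\xi)\,d\xi$. Integration by parts gives $|\check\varphi(v+iy)|\le C_pe^{\Xi y}(1+|v|)^{-p}$ for $y\ge0$. Define
$$Tf=\int_{\mathbb R+i}f(z)\,\check\varphi(z+u)\,dz .$$
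Fourier inversion gives $T(e^{i\xi\,\cdot})=e^{-i\xi u}\varphi(\xi)$ and $T1=0$. For $\alpha<0$ and $\operatorname{Im}z>0$,
$$(r+z)^\alpha=\frac{e^{i\pi\alpha/2}}{\Gamma(-\alpha)}\int_0^\infty e^{i\xi(r+z)}\xi^{-1-\alpha}\,d\xi .$$
Therefore $\operatorname{Re}Tf_{\alpha,r}=g_\varphi(\alpha,r-u)$. This holds for $\alpha<0$ by Fubini's theorem, and for all real $\alpha$ by analyticity.

Put $t_k=T(w(\cdot)^k)$, so that $|t_k|\le C$. By (A.1) and (A.2) we may integrate term by term, which gives $Tf_{\alpha,r}=\sum_ka_kt_k$.

<u>Decay of $t_k$.</u> Define $V$ by $c_1k(2V)^{-3/2}=2\Xi$. There is $C_1$ such that $k\ge C_1u^{3/2}$ implies $V\ge2u$. For such $k$, move the line of integration to a height $y\in[1,V]$.

By (A.2), the part $|\operatorname{Re}z|\le V$ contributes at most $Ce^{-\Xi y}$. The remaining part contributes at most $C_pe^{\Xi y}V^{-2p}$. The choice $y=p\,\Xi^{-1}\log V$ is admissible for large $k$ and gives $|t_k|\le C_pV^{-p}$. As $p$ is arbitrary,
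$$|t_k|\le C_pk^{-p}\qquad\text{for }k\ge C_1u^{3/2}. \tag{A.3}$$
Set $c_0=C_1^{-2/3}$, so that (A.3) applies to all $k>D$.

<u>Interpolation.</u> Let $w_i=i/(200D)$ and $z_i=z(w_i)$ for $0\le i\le2D$. Let $\sum_k\ell_{ik}w^k$ be the Lagrange basis polynomials for the nodes $w_i$. Bounding them on $|w|=1$ shows that
$$\sum_i|\ell_{ik}|\le\frac{(800D)^{2D}}{(2D)!}\le(400e)^{2D}.$$
Apply Hermite's remainder formula on the circle of radius $1/2$. It shows that the interpolant of $f_{\alpha,r}(z(w))$ has error at most $C20^{-2D}r^{\alpha-1}$ on $|w|=1/100$. Cauchy's estimate then gives
$$\Big|a_k-\sum_i\ell_{ik}f_{\alpha,r}(z_i)\Big|\le C4^{-D}r^{\alpha-1},\qquad k\le D .$$
Together with (A.1) and (A.3), this proves the claim for $\lambda_i=\operatorname{Re}\sum_{k=1}^Dt_k\ell_{ik}$. ∎

The lower bound relies on the following consequences of the inequalities of Markov and Bernstein (Borwein and Erdélyi, 1995, Chapter 5).

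**Lemma A.2.** *Let $Q$ be a real polynomial of degree at most $D$, and put $\|Q\|_\infty=\max_{[0,1/4]}|Q|$.*

*(i) Divide $[0,1/4]$ into $16D^2$ equal cells. Then $|Q|\ge\|Q\|_\infty/2$ throughout some cell other than the leftmost one.*

*(ii) Let $R\ge4$. If $Q$ vanishes at $0$ to order $m\ge24D/\sqrt R$, then $|Q(1/r)|\le e^{-2m}\|Q\|_\infty$ for all $r\ge R$.*

*Proof.* Markov's inequality gives $|Q'|\le8D^2\|Q\|_\infty$ on $[0,1/4]$. So $|Q|\ge\|Q\|_\infty/2$ on an interval of length $1/(16D^2)$. This interval contains at least three cells, which proves (i).

For (ii), note that $Q(\frac14\sin^2\gamma)$ is a trigonometric polynomial of degree at most $2D$, with a zero of order $2m$ at $\gamma=0$. By Bernstein's inequality and Taylor's formula, its modulus is at most
$$\|Q\|_\infty\frac{(2D\gamma)^{2m}}{(2m)!}\le\|Q\|_\infty(eD\gamma/m)^{2m}.$$
The point $1/r$ corresponds to some $0<\gamma\le\pi/\sqrt r$, and $e^2\pi<24$. ∎

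## Appendix B. Proofs of the main results

Section B.1 collects basic estimates, and Section B.2 removes the jumps inside the window. Sections B.3 and B.4 prove the upper bounds. Section B.5 proves the lower bound.

### B.1 Preliminaries about Poisson integrals

On $K$ we have $\underline\alpha\le\alpha\le\overline\alpha<1/2$. The quantities $\beta$, $2-\beta$, $1+\alpha\beta$ and $(1-\alpha)\beta-1$ are all bounded away from zero. Consequently,
$$\int|k_\alpha(t-s)-k_\alpha(t'-s)|^\beta ds\le C|t-t'|^{1+\alpha\beta},\qquad\int_{1/4}^\infty r^{(\alpha-1)\beta}dr\le C. \tag{B.1}$$

We use Mecke's formula (Last and Penrose, 2017, Theorem 4.1). For a Poisson measure $N$ with intensity $\lambda$ and a function $F\ge0$, it states that $\mathbb E\sum_{\mathbf p\in N}F(\mathbf p,N)=\int\mathbb E F(\mathbf p,N+\delta_{\mathbf p})\,\lambda(d\mathbf p)$.

**Lemma B.1.** *Let $f(s,\alpha,x)$ be even in $x$, with values in a separable Hilbert space, and let $\|f\|\le\bar f(s,\alpha)$. Then*
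$$\mathbb P\Big(\Big\|\int xf\,dN\Big\|>u\Big)\le\int\Big(1\wedge\frac{\|xf\|^2}{u^2}\Big)ds\,d\Lambda\le C\iint(\bar f/u)^\beta\,ds\,d\mu .$$

*Proof.* The probability that some atom has $\|xf\|>u$ is at most the intensity of that set. The other atoms form a centred sum, to which we apply Chebyshev's inequality. The second bound follows by integrating in $x$. ∎

### B.2 Removing the jumps inside the window

A *weight* is a measurable function $\omega:\mathbb R^2\to[0,1]$ that depends on neither $n$ nor $\Lambda$. Let $X^\omega$ be defined as in (2), with $x$ replaced by $x\,\omega(s,\alpha)$. We call $\omega$ *accessible* if there are $c>0$ and statistics $\widehat X_t^\omega$ such that
$$\sup_{\Lambda\in\mathfrak L}\ \sup_{t\in[0,1]}\mathbb P_\Lambda\big(|\widehat X_t^\omega-X_t^\omega|>n^{-c}\big)\le Cn^{-c}. \tag{B.2}$$
The weight $\mathbb 1_{\alpha\ge\underline\alpha}$ gives $X$ itself. It is accessible by Lemma B.1 and (B.1), with the statistic $X_{\lfloor nt\rfloor/n}$.

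The next lemma removes the roughest remaining band of memory exponents.

**Lemma B.2.** *There is $\kappa=\kappa(K)>0$ with the following property. Let $a\in[\underline\alpha,\overline\alpha]$, and let $I\subset(0,1)$ be an open interval. Suppose that $\omega$ is accessible and vanishes on $I\times(-\infty,a)$. Let $\psi:\mathbb R^2\to[0,1]$ be Lipschitz and vanish outside $I'\times(-\infty,a+\kappa]$, where $I'\subset I$ is a compact interval. Then $\omega(1-\psi)$ is accessible.*

*Proof.* It suffices to approximate $X_t^{\omega\psi}$ for a fixed $t\in[0,1]$. With $c$ from (B.2), put
$$\ell=1/\lfloor n^{c/4}\rfloor,\qquad h=\ell^2,\qquad\rho=h^{1-11\kappa}.$$
The constant $\kappa$ will be small, so that $h\ll\rho\ll\ell$. Choose compact intervals $I'\subset J\subset J'\subset I$, each contained in the interior of the next.

A *point* is an atom $\mathbf p=(s,\alpha,x)$ of $N$ with $s\in I$ and $\omega(s,\alpha)>0$. Every point has $\alpha\ge a$. Write $y=x\,\omega(s,\alpha)$, and define
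$$U_{t'}=\int_{s\in I}y\,k_\alpha(t'-s)\,dN,\qquad d_i(\mathbf p)=y\,[k_\alpha((i+1)h-s)-k_\alpha(ih-s)].$$
A point is *visible* if $|d_i(\mathbf p)|>h^{a+4\kappa}$ for some $i\in\mathbb Z$. By (B.1), for each $i$,
$$\int\big(1\wedge|d_i/h^{a+4\kappa}|^2\big)\,ds\,d\Lambda\le Ch^{1-8\kappa}. \tag{B.3}$$
The function $s\mapsto\sum_i|k_\alpha((i+1)h-s)-k_\alpha(ih-s)|^\beta$ has period $h$, and its integral over one period is at most $Ch^{1+\alpha\beta}$. So the expected number of visible points in a time interval of length $\delta\ge h$ is at most $C\delta h^{-8\kappa}$.

<u>A good event.</u> The following statements hold simultaneously, except on an event of probability at most $Ch^{c'}$ for some $c'>0$.

- **(E1)** Every point has $|x|\le h^{-\kappa}$. There are at most $h^{-9\kappa}$ visible points. Their times are more than $10\ell$ apart, and more than $h^{9\kappa}$ away from $t$.
- **(E2)** For $0\le i<1/h$, we have $|\int d_i\mathbb 1\{|d_i|\le h^{a+4\kappa}\}\,dN|\le h^{a+3\kappa}/4$.
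- **(E3)** Let $\mathbf p$ be visible, let $\hat s\in h\mathbb Z$ satisfy $|\hat s-s|\le\rho$, and let $j\in\{1,2\}$. Then the points other than $\mathbf p$ contribute at most $\ell^{a+1/4}$ in modulus to $U_{\hat s+j\ell}-U_{\hat s-\ell}$.
- **(E4)** On $J'\cap h\mathbb Z$, the function $X^\omega-U$ is Lipschitz with constant $h^{-\kappa}$, and $|\widehat X^\omega-X^\omega|\le h^2$.

Statement (E1) follows from first moments. In particular, the expected number of visible pairs within distance $10\ell$ is at most $C\ell h^{-16\kappa}$.

For (E2), let $S$ be the truncated sum divided by $h^{a+4\kappa}$. Symmetry and (B.3) give $\mathbb E\cosh S\le\exp(Ch^{1-8\kappa})\le C$. So each $i$ fails with probability at most $C\exp(-h^{-\kappa}/4)$.

For (E3), Lemma B.1 shows that a fixed increment of $U$ of length at most $3\ell$ exceeds $\ell^{a+1/4}$ with probability at most $C\ell^{1/2}$. By Mecke's formula, (E3) fails with probability at most $Ch^{-8\kappa}h^{-11\kappa}\ell^{1/2}$.

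For (E4), increments of $X^\omega-U$ in $J'$ involve only atoms with $s\le\inf I$. Fix $t_0\in J'$. For such $s$, the function $k_\alpha(\cdot-s)-k_\alpha(t_0-s)$ has norm at most $C(1+|s|)^{\alpha-1}$ in the Sobolev space $W^{2,2}(J')$. Lemma B.1 and the Sobolev embedding give the Lipschitz bound. The second part of (E4) follows from (B.2) and a union bound.

We now work on this event.

<u>Locating the jumps.</u> We have $d_i(\mathbf p)=0$ if $(i+1)h\le s$. If $ih\ge s+\rho$, then
$$|d_i(\mathbf p)|\le Ch^{1-\kappa}\rho^{a-1}\le Ch^{a+4.5\kappa},$$
because $a<1/2$. Hence $|d_i(\mathbf p)|>h^{a+4\kappa}$ implies $|ih-s|\le\rho$.

*Flag* the grid time $ih\in J$ if $|\widehat X^\omega_{(i+1)h}-\widehat X^\omega_{ih}|>h^{a+3\kappa}$. By (E2) and (E4), this increment differs by at most $h^{a+3\kappa}/2$ from the sum of those $d_i(\mathbf p)$ that exceed $h^{a+4\kappa}$ in modulus. So every flagged time lies within $\rho$ of a visible point, which is unique by (E1).

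*Keep* a flagged time $\hat s$ if no time in $[\hat s-\ell,\hat s)$ is flagged. Each visible point that has a flag within distance $\rho$ then corresponds to exactly one kept time.

Call a point a *target* if $s\in I'$, $\alpha\le a+\kappa$ and $|y|>h^\kappa$. If a target has $s\in[ih,(i+1)h)$, then
$$|d_i+d_{i+1}|=|y|\,((i+2)h-s)^\alpha\ge ch^{a+2\kappa}.$$
Thus every target is visible and produces a flag.

<u>Estimating exponent and size.</u> Let $\hat s$ be a kept time with associated point $\mathbf p$. Put $A_j=\widehat X^\omega_{\hat s+j\ell}-\widehat X^\omega_{\hat s-\ell}$ for $j=1,2$. Replacing $y(\hat s+j\ell-s)^\alpha$ by $y(j\ell)^\alpha$ costs at most $Ch^{-\kappa}\ell^{a-1}\rho$. Together with (E3) and (E4), this gives
$$A_j=y(j\ell)^\alpha+O(\ell^{a+1/4}).$$

Discard $\hat s$ unless $|A_1|\ge\ell^{a+4\kappa}$. No target is discarded, since for a target $|y|\ell^\alpha\ge\ell^{a+3\kappa}$. For the remaining times, $A_j=y(j\ell)^\alpha(1+O(\ell^{1/4-4\kappa}))$. Define
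$$\hat\alpha=\log_2|A_2/A_1|,\qquad\hat y=A_1\ell^{-\hat\alpha}.$$
For small $\kappa$, it follows that
$$|\hat s-s|+|\hat\alpha-\alpha|+|\hat y-y|\le\ell^{1/5}. \tag{B.4}$$

<u>Summing the contributions.</u> Let $\chi:\mathbb R\to[0,1]$ be even and Lipschitz, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put
$$F(s,\alpha,y)=y\,\chi(y/h^\kappa)\,\psi(s,\alpha)\,k_\alpha(t-s).$$
Our statistic is the sum of $F(\hat s,\hat\alpha,\hat y)$ over the remaining times. It is set to zero whenever it is undefined.

Among the points, $F$ is nonzero only at targets. Consider the region
$$s\in[0,1],\qquad|t-s|\ge h^{9\kappa}/2,\qquad|y|\le2h^{-\kappa},\qquad\underline\alpha-1\le\alpha\le1 .$$
There $F$ has Lipschitz constant at most $Ch^{-C_K\kappa}$, where $C_K$ depends only on $K$. By (E1) and (B.4), the statistic differs from $\sum_{\mathbf p}F(s,\alpha,y)$ by at most $Ch^{1/10-(9+C_K)\kappa}$. For small $\kappa$ this is at most $Ch^{1/20}$.

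Finally, $X_t^{\omega\psi}-\sum_{\mathbf p}F$ is a symmetric Poisson integral. Its integrand is bounded in modulus by $(|x|\wedge2h^\kappa)\,k_\alpha(t-s)\mathbb 1_{0<s<1}$. Choose $\varepsilon>0$ such that $\beta+\varepsilon\le2$ and $\alpha(\beta+\varepsilon)>-1$ on $K$. Apply the first inequality of Lemma B.1, using $1\wedge z^2\le|z|^{\beta+\varepsilon}$. It shows that this integral exceeds $u\le1$ in modulus with probability at most $Cu^{-2}h^{\kappa\varepsilon}$. Taking $u=h^{\kappa\varepsilon/3}$ completes the proof. ∎

**Corollary B.3.** *There is an accessible weight $\omega$ such that, for all $\alpha\in[\underline\alpha,\overline\alpha]$, we have $\omega=1$ for $s\le0$ and $\omega=0$ for $s\in[1/4,3/4]$.*

*Proof.* Put $a_j=\underline\alpha+j\kappa/2$. Choose open intervals $I_j\supset[1/4,3/4]$ with $I_0=(0,1)$ and $\overline{I_{j+1}}\subset I_j$. Starting from $\mathbb 1_{\alpha\ge\underline\alpha}$, apply Lemma B.2 with $a=a_j$, $I=I_j$, and $\psi=1$ on $I_{j+1}\times(-\infty,a_{j+1}]$. After finitely many steps, $a_j>\overline\alpha$. ∎

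### B.3 Reconstruction of the past

*Proof of Theorem 2.2.* Take $\omega$ from Corollary B.3, with exponent $c$ in (B.2). For $0\le z\le1/8$,
$$X^\omega_{1/2+z}-X^\omega_{1/2}=\int_{s<1/4}x\,\omega(s,\alpha)\,f_{\alpha,1/2-s}(z)\,dN .$$
Let $D=\lfloor c\log n/(2C_0)\rfloor$. Choose the constant in $L_n$ so that $2L_n+1\le c_0D^{2/3}$. With the nodes and coefficients of Proposition A.1, define
$$\widehat W_l(\varphi)=\sum_{i=0}^{2D}\lambda_i(\varphi,l+\tfrac12)\,\big(\widehat X^\omega_{1/2+z_i}-\widehat X^\omega_{1/2}\big).$$

Replacing $\widehat X^\omega$ by $X^\omega$ changes this by at most $Cn^{-c/2}$, except with probability $CDn^{-c}$. After the replacement, the difference from $W_l(\varphi)$ has the form $\int xf\,dN$, where
$$|f|\le C_pD^{-p}(\tfrac12-s)^{\alpha-1}\mathbb 1_{s<1/4}+|g_\varphi(\alpha,-s-l)|\mathbb 1_{s>0}.$$
The last term is at most $C_p(s+l)^{-p}\mathbb 1_{s>0}$. Since $p$ is arbitrary, Lemma B.1, (B.1) and a union bound over $l$ finish the proof. ∎

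*Proof of Corollary 2.3.* We use the elementary inequality
$$|1-\cos(a\pm b)-(1-\cos a)-(1-\cos b)|\le C(1\wedge|ab|).$$
Together with the Lévy–Khintchine formula, it gives
$$|\operatorname{Cov}(\cos W_0,\cos W_l)|\le C\iint|g_\varphi(\alpha,y)\,g_\varphi(\alpha,y-l)|^{\beta/2}\,dy\,d\mu .$$
This is summable in $l$, uniformly over $\mathfrak L$ and $\Phi$. So the average of $L_n$ consecutive values of $\cos W_l$ has variance at most $C/L_n$.

By Theorem 2.2 with $p=1$, replacing $W_l$ by $\widehat W_l$ adds a mean squared error of at most $C/L_n$. The clipped logarithm is Lipschitz, and the claim follows. ∎

### B.4 Upper bounds

*Proof of Theorem 3.1.* By compactness, all models in $\Theta$ lie in one class $\mathfrak L(K,M)$. The functions $\varphi_{k,m,\tau}$ form a bounded family. Hence Corollary 2.3 gives $\mathbb E_\theta|\widehat{\mathfrak m}-\mathfrak m(\theta)|^2\le C(\log n)^{-2/3}$. Since
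$$|\mathfrak m(\widehat\theta_n)-\mathfrak m(\theta)|\le2|\widehat{\mathfrak m}-\mathfrak m(\theta)|,$$
it remains to prove that
$$d(\theta,\theta')\le C|\mathfrak m(\theta)-\mathfrak m(\theta')|\qquad\text{on }\Theta. \tag{B.5}$$

<u>Form of the moments.</u> Put $G(a,y)=\operatorname{Re}\{e^{i\pi a/2}\int e^{i\xi y}\xi^{-1-a}\varphi(\xi)\,d\xi\}$. A change of variables gives
$$g_{\varphi_{k,m,\tau}}(\alpha,y)=2^{k+m\alpha}\,G(\alpha-\tau,2^{-m}y)/\Gamma(-\alpha).$$
Therefore
$$\mathfrak m_{km}(\theta)=\sum_{j=1}^qc_j\,(2^{\beta_j})^k\,(2^{\beta_jH_j})^m,\qquad c_j=b_j^{\beta_j}\varkappa(\alpha_j,\beta_j),$$
where
$$\varkappa(\alpha,\beta)=|\Gamma(-\alpha)|^{-\beta}\int_{\alpha-1}^{\alpha}\int_{\mathbb R}|G(a,y)|^\beta\,dy\,da .$$
Each $G(a,\cdot)$ is a nonzero Schwartz function. So $\varkappa$ is positive for $\alpha\ne0$, $\alpha<1$. It is also locally Lipschitz there, which is the purpose of averaging over $\tau$.

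Consequently, $\theta$ is a locally Lipschitz function of the masses $c_j$ and the distinct nodes $\mathbf z_j=(2^{\beta_j},2^{\beta_jH_j})$.

<u>Inverting the moments.</u> We argue as in Prony's method. The vector $\mathfrak m(\theta)$ lists the moments of $\sum_jc_j\delta_{\mathbf z_j}$ of degree less than $2\bar q$. Polynomials of that degree interpolate arbitrary values at $2\bar q$ points. Hence $\mathfrak m$ is injective, also across different values of $q$.

Next, suppose that a tangent vector $(\dot c_j,\dot{\mathbf z}_j)_j$ is annihilated by the derivative of the moment map. Then
$$\sum_j\big[\dot c_jQ(\mathbf z_j)+c_j\dot{\mathbf z}_j\cdot\nabla Q(\mathbf z_j)\big]=0$$
for all polynomials $Q$ of degree less than $2\bar q$. Take $Q=Q_0\prod_{i\ne j}Q_i^2$. Here $Q_0$ is an arbitrary affine function, and $Q_i$ is affine and vanishes at $\mathbf z_i$ but not at $\mathbf z_j$. This gives $\dot c_j=0$ and $\dot{\mathbf z}_j=0$.

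Thus the moment map is an injective immersion in the coordinates $(c_j,\mathbf z_j)_j$. Compactness of $\Theta$ now yields (B.5).

For the last assertion, exhaust $\bigcup_q\Theta_q$ by increasing compact sets $\Theta^{(m)}$. Use the estimator for $\Theta^{(m_n)}$, with $m_n\to\infty$ so slowly that its maximal risk tends to zero. ∎

*Proof of Theorem 3.2.* The class $\mathfrak L$ is vaguely compact, because symmetry and domination pass to the limit along subsequences on which $\mu$ converges weakly.

The map $\Lambda\mapsto\Psi_\Lambda(\varphi)$ is continuous. Indeed, the inner integral in $y$ is continuous in $(\alpha,x)$. It is bounded by $C\min(x^2,|x|^\varepsilon)$, with $\varepsilon>0$ smaller than every $\beta$ in $K$. So small and large $x$ are uniformly negligible.

Let $(\varphi_k)$ be a countable dense family of test functions, closed under rational linear combinations. The values $\Psi_\Lambda(\varphi_k)$ determine the law of $(W_0(\varphi_k))_k$, and hence the Lévy measures of all its finite-dimensional marginals. These determine the image of $dy\,\Lambda(d\alpha,dx)$ in $\mathbb R^{\mathbb N}\setminus\{0\}$ under the map
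$$(y,\alpha,x)\mapsto(x\,g_{\varphi_k}(\alpha,y))_k .$$
The value of this map determines the function $\xi\mapsto x\,e^{i\pi\alpha/2}\Gamma(-\alpha)^{-1}\xi^{-1-\alpha}e^{i\xi y}$. For $\alpha\neq0$, that function is nonzero and determines $\alpha$, $y$ and $x$. The map is therefore an injective Borel map, and the values $\Psi_\Lambda(\varphi_k)$ determine $\Lambda$.

By compactness, as $m\to\infty$,
$$\sup\Big\{d_{\rm v}(\Lambda,\Lambda'):\max_{k\le m}|\Psi_\Lambda(\varphi_k)-\Psi_{\Lambda'}(\varphi_k)|\le1/m\Big\}\to0 .$$
Let $\widehat\Lambda_n$ minimise $\max_{k\le m_n}|\widehat\Psi_n(\varphi_k)-\Psi_\Lambda(\varphi_k)|$ over $\mathfrak L$. If $m_n\to\infty$ slowly enough, Corollary 2.3 gives the claim. ∎

### B.5 Lower bounds

*Proof of Theorem 3.3.* Adding an independent process with a fixed law cannot increase the Hellinger distance. In family (a) we may therefore discard all components except the two with common exponent $\alpha$. In both families, $\alpha<1/2$ and $\alpha\neq0$. Put $\eta=|\vartheta-\vartheta'|$.

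<u>A conditionally Gaussian representation.</u> Symmetric stable motions are subordinated Brownian motions, and the Laplace law is a Gaussian scale mixture. Hence
$$X_t=\sum_i\sqrt{v_i}\,\xi_i\,[k_\alpha(t-s_i)-k_\alpha(-s_i)].$$
Here the $\xi_i$ are independent standard normal variables. The atoms $(s_i,v_i)$ form an independent Poisson process with intensity $ds\,(\nu_*+\nu^u)(dv)$.

The first part satisfies $\nu_*((v,\infty))=A_*v^{-p_*}$, where $p_*$ is half the dominant stability index. We call its atoms *dominant*. The second part interpolates between $\vartheta$ at $u=0$ and $\vartheta'$ at $u=1$, as follows.

- In (a), $\nu^u((v,\infty))=A(u)v^{-p(u)}$, with $A$ and $p$ affine in $u$. We have $|\dot A|+|\dot p|\le C\eta$, and $p(u)<p_*/2$ uniformly.
- In (b), $\nu^u$ is exponential with mean $2((1-u)\vartheta+u\vartheta')^2$.

Let $D=\lceil C_2\log n\rceil$, with $C_2$ chosen below, and let $L=D^{2/3}$. We change $\nu^0$ into $\nu^1$ first on $[-L,1]$, and then on $(-\infty,-L)$.

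<u>The recent past.</u> Poisson laws with intensities $\lambda$ and $\lambda'$ have Hellinger affinity $\exp\{-\frac12\int(\sqrt{d\lambda}-\sqrt{d\lambda'})^2\}$ (Takahashi, 1990). Identifying measures with their densities, we have
$$\int\frac{(\partial_u\nu^u)^2}{\nu_*+\nu^u}\,dv\le C\eta^2 .$$
In (a), convergence of this integral at zero uses $p(u)<p_*/2$. So the first change costs at most $CL\eta^2$ in squared Hellinger distance.

<u>The remote past.</u> Couple the non-dominant atoms with $s_i<-L$ across $u$ by the quantile transform. In (a) this means $v_i(u)=(A(u)/\Gamma_i)^{1/p(u)}$, where $(s_i,\Gamma_i)$ is a unit-rate Poisson process. In (b) it is a rescaling. All other atoms stay fixed.

The derivatives $\gamma_i=\partial_u\log v_i$ satisfy $|\gamma_i|\le C\eta(1+|\log v_i|)$ in (a), and $|\gamma_i|\le C\eta$ in (b). Given the atoms, the sample is centred Gaussian with covariance
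$$\Sigma(u)=\sum_iv_i\,\mathbf f(s_i)\mathbf f(s_i)^T,\qquad\mathbf f(s)=\big(k_\alpha(l/n-s)-k_\alpha(-s)\big)_{l\le n}.$$
This series may be differentiated termwise in $u$. Indeed, $|\mathbf f(-r)|\le C_nr^{\alpha-1}$ for $r\ge L$, and in (a) we have $2p(1-\alpha)>1$ with a uniform margin.

Whenever $\Sigma$ is invertible, the array $\Pi_{ij}=\sqrt{v_iv_j}\,\mathbf f(s_i)^T\Sigma^{-1}\mathbf f(s_j)$ is an orthogonal projection on $\ell^2$. The conditional Fisher information in $u$ therefore satisfies
$$\tfrac12\operatorname{tr}(\Sigma^{-1}\dot\Sigma)^2=\tfrac12\sum_{i,j}\gamma_i\gamma_j\Pi_{ij}^2\le\tfrac12\sum_i\gamma_i^2\Pi_{ii}.$$

Below we construct an event $\mathcal E$ that depends only on the dominant atoms. It satisfies $\mathbb P(\mathcal E^c)\to0$, and $\Sigma(u)$ is invertible on it. By joint convexity of $d_{\rm H}^2$, the second change costs at most
$$2\,\mathbb P(\mathcal E^c)+\int_0^1\mathbb E\Big[\mathbb 1_{\mathcal E}\sum_i\gamma_i^2\Pi_{ii}\Big]du .$$
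It thus suffices to prove, uniformly in $u$, that
$$\mathbb E\Big[\mathbb 1_{\mathcal E}\sum_i\gamma_i^2\Pi_{ii}\Big]\le CL\eta^2. \tag{B.6}$$

<u>The good event.</u> Put $\delta=n^{-4}$. Let $\mathcal E$ be the event that both of the following hold.

- For every $l\le n$, each of the intervals $l/n-[\delta,2\delta]$ and $l/n-[3\delta,4\delta]$ contains a dominant atom with $v\ge n^{-5/p_*}$.
- For every cell of Lemma A.2(i) except the leftmost one, there is a dominant atom with $-1/s$ in that cell and $v\ge D^{-3/p_*}$.

Then $\mathbb P(\mathcal E^c)\le2ne^{-cn}+16D^2e^{-cD}\to0$. Adding atoms preserves $\mathcal E$.

For $\mathbf y\in\mathbb R^n$, write $G(s)=\mathbf y^T\mathbf f(s)$ and $\|G\|^2=\sum_iv_iG(s_i)^2=\mathbf y^T\Sigma\mathbf y$. Let $l$ maximise $|y_l|$, and let $s,s'$ be the times of the two atoms next to $l/n$. The coordinates before $l$ do not contribute at $s$ or $s'$, and those after $l$ vary smoothly. Hence
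$$|G(s)-G(s')|\ge|y_l|\big(|3^\alpha-2^\alpha|\delta^\alpha-Cn^{2-\alpha}\delta\big)\ge c|y_l|\delta^\alpha .$$
So on $\mathcal E$ the matrix $\Sigma$ is invertible, and $\sum_l|y_l|\le n^C\|G\|$.

For $r\ge4$, the binomial series gives
$$r^{1-\alpha}G(-r)=\sum_{k\ge0}\binom{\alpha}{k+1}\Big(\sum_ly_l(l/n)^{k+1}\Big)r^{-k}.$$
Let $Q_{\mathbf y}(1/r)$ be the sum of the terms with $k\le D$. The remainder is at most $C2^{-D}\sum_l|y_l|$. For $C_2$ large enough, we obtain
$$|r^{1-\alpha}G(-r)-Q_{\mathbf y}(1/r)|\le\|G\|,\qquad r\ge4. \tag{B.7}$$
Evaluate (B.7) at the atom in the cell provided by Lemma A.2(i). This atom has $r\le64D^2$, so
$$\|Q_{\mathbf y}\|_\infty\le D^{C_3}\|G\|. \tag{B.8}$$

<u>Counting degrees of freedom.</u> For $R\ge L$, put $S(R)=\mathbb E[\mathbb 1_{\mathcal E}\sum_{s_i\le-R}\Pi_{ii}]$. We claim that
$$S(R)\le C\min\big\{D/\sqrt R+\log D,\ D^CR^{-c}\big\}. \tag{B.9}$$

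Let $m=\lceil24D/\sqrt R+C_3\log D\rceil$. The vectors $\mathbf y$ for which $Q_{\mathbf y}$ vanishes to order $m$ at zero form a subspace of codimension at most $m$. On this subspace, (B.7), (B.8) and Lemma A.2(ii) give $|G(-r)|\le2r^{\alpha-1}\|G\|$ for all $r\ge R$.

The range of $\Pi$ consists of the sequences $(\sqrt{v_i}\,G(s_i))_i$. Hence $\Pi=\Pi'+\Pi''$, where $\Pi'$ projects onto the image of our subspace and $\Pi''$ is a projection of rank at most $m$. For $s_i\le-R$ we have $\Pi'_{ii}\le1\wedge4v_i|s_i|^{2\alpha-2}$.

Integrating against the intensity shows that, for every $B\ge1$,
$$\mathbb E\sum_{s_i\le-R}\big(1\wedge B^2v_i|s_i|^{2\alpha-2}\big)\le CB^2R^{-c}.$$
With $B=2$, this yields $S(R)\le m+C$. On the whole space, (B.7) and (B.8) give $|G(-r)|\le2D^{C_3}r^{\alpha-1}\|G\|$. The choice $B=2D^{C_3}$ then yields the second bound in (B.9).

We use the first bound in (B.9) for $j\le C\log D$ and the second for larger $j$. This gives
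$$\sum_{j\ge0}(1+j)^2S(2^jL)\le C\big(D/\sqrt L+\log^4D\big)\le CL. \tag{B.10}$$
In family (b), the bound $S(L)\le CL$ already proves (B.6).

<u>The logarithmic factor in family (a).</u> Put $p=p(u)$ and $V(r)=\mathbf f(-r)^T\Sigma^{-1}\mathbf f(-r)$. By the Sherman–Morrison formula, an atom added at $(-r,v)$ has diagonal entry $vV(r)/(1+vV(r))$ in the new projection. Moreover,
$$\int\frac{vV}{1+vV}\,v^{-1-p}dv=c_pV^p,\qquad\int(1+\log^2v)\frac{vV}{1+vV}\,v^{-1-p}dv\le CV^p(1+\log^2V).$$

Apply Mecke's formula to both kinds of atoms, recalling that adding atoms preserves $\mathcal E$. We obtain
$$\int_R^\infty\mathbb E\big[\mathbb 1_{\mathcal E}(V(r)^{p_*}+V(r)^p)\big]dr\le CS(R).$$
Adding a non-dominant atom does not affect $\mathcal E$ at all. So Mecke's formula also gives
$$\mathbb E\Big[\mathbb 1_{\mathcal E}\sum_i\gamma_i^2\Pi_{ii}\Big]\le C\eta^2\int_L^\infty\mathbb E\big[\mathbb 1_{\mathcal E}V(r)^p(1+\log^2V(r))\big]dr .$$

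For $r\ge L$, distinguish the cases $V\ge1$, $(L/r)^4\le V^p<1$ and $V^p<(L/r)^4$. In each case,
$$V^p(1+\log^2V)\le C(V^{p_*}+V^p)\big(1+\log^2(r/L)\big)+C(L/r)^2 .$$
Integrating over the intervals $[2^jL,2^{j+1}L]$ and using (B.10) proves (B.6).

Since $L\le C(\log n)^{2/3}$, the triangle inequality for $d_{\rm H}$ completes the proof. ∎

*Proof of Corollary 3.4.* Choose $|\vartheta-\vartheta'|=c(\log n)^{-1/3}$, with $c$ so small that $d_{\rm H}^2(P^n_\vartheta,P^n_{\vartheta'})\le1/2$. The total variation distance is then at most $2^{-1/2}$. Under one of the two laws, any estimator therefore errs by at least $|\vartheta-\vartheta'|/2$ with probability at least $(1-2^{-1/2})/2$.

In family (a) we may vary $b_j$ alone or $\beta_j$ alone. The latter also moves $H_j=\alpha_j+1/\beta_j$ by a comparable amount. This proves all the lower bounds.

The upper bound on $\Theta$ is Theorem 3.1. In family (b), for $\varphi\not\equiv0$,
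$$\Psi_\vartheta(\varphi)=\int|g_\varphi(\alpha,y)|^\beta dy+\int\frac{\vartheta^2g_\varphi(\alpha,y)^2}{1+\vartheta^2g_\varphi(\alpha,y)^2}\,dy .$$
This has a strictly positive derivative in $\vartheta$. Inverting it and applying Corollary 2.3 gives the upper bound. ∎
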